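# Distributed Estimation over One-Way Gossip Networks: Near-Optimal Delay Without Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ sensors that estimate a vector parameter over links that are active independently at random, with arbitrary known probabilities. Links may be one-way, nothing is acknowledged, and a packet holds one parameter-sized vector and a logarithmic header. Let $T$ be the time that a single rumor needs to cross the network. We show that on every such network there is a linear estimator with which every sensor attains the centralized mean square error, up to a delay of $T$ times a polylogarithmic factor. A delay of order $T$ is unavoidable, even with unlimited packets. The result cannot be obtained by computing exact averages: on a network with $T\le3$, every protocol with short packets needs polynomially many slots to add $N$ bits. We also determine, up to logarithms, the accuracy to which the sum can be computed in less time. Finally, we show that the fast approximate summation underlying the estimator becomes impossible if links leaving the same sensor may be correlated.

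**Keywords:** Distributed estimation, gossip, directed random networks, link failures, rumor spreading, percolation

## I. Introduction

### A. Motivation

Kar and Moura [1] proved that a gossip estimator combining consensus and innovations has the same asymptotic variance as its centralized counterpart. The network disappears from that limit. What a network costs is therefore time, and the asymptotic theory does not say how much.

One limit is evident: a sensor cannot use an observation before news of it can arrive. This takes the rumor spreading time $T$. But a rumor may be copied freely, and only one rumor has to travel. An estimator must move the data of all $N$ sensors through packets that have room for one vector. It must add vectors on the way without badly miscounting any of them. When links are one-way, a sender does not even know whether its packet reached nobody, one sensor, or a thousand.

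The contributions are as follows.

- **Optimal delay on every network.** For a parameter of dimension $M$, the centralized normalized risk at time $i$ is $M/i$. We achieve $(M/i)(1+T\,\mathrm{polylog}/i)$ at every sensor, and show that $(M/i)(1+T/(16i))$ is a lower bound (Theorem 9). No spectral gap, conductance or condition number enters.

- **Estimation versus averaging.** In $t$ slots, a sum of $N$ independent signs can be estimated with mean square error $(NT/t)\,\mathrm{polylog}\,N$ (Theorem 8). On some networks no protocol with short packets does essentially better until $t$ is polynomial in $N$ (Theorem 10). On those networks, efficient estimation takes polylogarithmic time and exact averaging takes polynomial time.

- **Floods of controlled size.** The main tool is a way to spread a packet, by local rules and without feedback, so that it covers a prescribed amount of the network with controlled fluctuations. We use it to halve the number of vectors in transit in time $T\,\mathrm{polylog}\,N$.

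**Brief review of the literature.** The asymptotic theory of [1] was extended to unknown noise statistics in [2]. Finite-time analyses of gossip [3], accelerated gossip [4] and decentralized stochastic optimization [5], [6] depend on a spectral gap. Such bounds can be exponentially larger than $T$. Take two groups of $N/2$ sensors, with link probability $1/N$ inside each group and one reliable link between them. Then $T=O(\log N)$, while the mean Laplacian has gap at most $4/N$. The averaging times of [3] and [4] are of order at least $N$ and $\sqrt N$. A fixed spanning tree does not help, since nearly all its links are active once in $N$ slots.

On one-way links, broadcast gossip [7] preserves the average only in expectation. Running sums [8] recover it exactly, but they rely on each link being used repeatedly. The closest earlier results are the duplicate-insensitive sketches of Nath et al. [9] and of Mosk-Aoyama and Shah [10]. The latter approximate a positive sum to relative error $\epsilon$ in about $\epsilon^{-2}$ spreading times. Matching the centralized estimator requires $\epsilon\approx N^{-1/2}$, which costs a factor $N$. Rumor spreading without dependence on conductance [11], [12] concerns nodes that choose whom to call. Kuhn and Oshman [13] proved lower bounds for aggregation in directed networks of unknown topology. In our lower bound the law of the network is known.

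We borrow three ideas. Lemma 3 adapts Vanneuville's stochastic comparison for percolation [14]. Lemma 12 uses multiplicative weights [15]. Lemma 7 combines the rectangle property of protocols with an information bound, in the manner of [16].

Section II gives the model and the estimator. Section III proves the probabilistic tools, and Section IV states the main results. Section V constructs the aggregation protocol, Section VI proves the theorems, and Section VII concludes.

### B. Notation

The sensors form the set $V=\{1,\dots,N\}$, with $N\ge2$. An arbitrary sensor $r$ is called the root. We write $\|x\|_G^2=x^\top Gx$. The letters $C,c$ denote positive absolute constants that may change from line to line. Throughout,

$$
\Lambda=\lceil\log_2N\rceil+2,\qquad D=4\Lambda^2,\qquad m=\frac1{2D},\qquad \rho=\frac m8,\qquad \kappa=2^{-1/\Lambda}.
$$

These satisfy $(\Lambda+1)m\le1/2$ and $N\kappa^D\le\rho/2$.

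## II. Problem Formulation

At the end of slot $i=1,2,\dots$, sensor $n$ observes

$$
z_n(i)=H_n\theta^*+\zeta_n(i),\qquad \theta^*\in\mathbb R^M .
$$

All sensors start from the same estimate $x(0)$.

- **(A.1) Observation noise.** The vectors $\zeta_n(i)$ have mean zero and covariance $Q_n\succ0$. They are uncorrelated across sensors and slots, and independent of the links and of the sensors' coin tosses.

- **(A.2) Observability.** The matrix $G=\sum_nH_n^\top Q_n^{-1}H_n$ is invertible. It is known to the root.

- **(A.3) Random links.** In each slot the link $u\to v$ is active with probability $p_{uv}$. Link states are i.i.d. over slots and independent across unordered pairs $\{u,v\}$. The two directions of one pair may be dependent. The links with $p_{uv}>0$ form a strongly connected graph.

- **(A.4) Communication.** In each slot every sensor broadcasts one packet, which is received, with the sender's name, over its active outgoing links. The sender is not told which links were active. The sensors share a clock, and the protocol may be designed from $(p_{uv})$.

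A *short packet* consists of one vector in $\mathbb R^M$ and $O(\log N)$ header bits. In our protocols the vector is linear in the data and in $x(0)$, and the header does not depend on the data.

Suppose that $u$ starts a rumor and every informed sensor repeats it in every slot. Let $d(u,v)$ be the number of slots until $v$ is informed. The *spreading time* is

$$
T=\min\{t:\ \mathbb P(d(u,v)\le t)\ge1/2\ \text{ for all }u,v\}.
$$

**Remark 1.** Assumption (A.3) includes fixed directed graphs and undirected erasure networks. With short slots it also covers pairwise gossip driven by Poisson clocks. Unlike [1], we allow one-way links, but we exclude correlation between different pairs and between the noises of different sensors.

### A. The estimator

The estimator is built from *queries*. In a query the root announces its current estimate, each sensor $n$ forms a vector $w_n$ from that estimate and its own data, and the root obtains

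$$
\sum_nc_nw_n,\qquad \mathbb Ec_n=1,\qquad \operatorname{Var}c_n\le1/128. \tag{1}
$$

The weights $(c_n)$ are independent of the data and of all other queries. They may be correlated with one another, and no sensor needs to know them. Section VI implements a query in $O(T\Lambda^{17})$ slots.

Fix a horizon $I\ge2T$ and put $\Lambda'=\lceil\log_2(I/T)\rceil+1$. Let $\tau_1\ge T$ be the duration of $\Lambda'$ queries, and divide time into *periods* of $\tau_1$ slots. For $a\ge0$ and $q\ge1$, the *batch* $(a,q)$ consists of periods $(q-1)2^a+1,\dots,q2^a$. We call $a$ its scale. The statistic of a batch $\mathcal B$ is

$$
s(\mathcal B)=\sum_n\sum_{i\in\mathcal B}H_n^\top Q_n^{-1}z_n(i).
$$

*Cycle* $j\ge1$ runs during period $j+1$. The root enters it with an estimate $u_j$, where $u_1=x(0)$.

1. For each $a<\Lambda'$ with $2^a\le j$, the root makes one query about $\mathcal B=(a,\lfloor j/2^a\rfloor)$, using the innovations
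$$
w_n=\sum_{i\in\mathcal B}H_n^\top Q_n^{-1}\big(z_n(i)-H_nu_j\big).
$$
It adds $2^a\tau_1Gu_j$ to the answer.

2. Batch $(a,q)$ is thus queried in the $2^a$ cycles $q2^a,\dots,(q+1)2^a-1$. After these it is *settled*, and $\hat s(\mathcal B)$ is the average of the $2^a$ results.

3. Put $t_a=2^a\max\{\lfloor(j+1)/2^a\rfloor-1,0\}$, so that $j=t_0\ge t_1\ge\dots\ge t_{\Lambda'}=0$. The periods in $(t_{a+1},t_a]$ form at most two settled batches of scale $a$. Summing over all these batches, the root sets
$$
u_{j+1}=(j\tau_1G)^{-1}\sum_{\mathcal B}\hat s(\mathcal B).
$$

At the end of cycle $j$, every sensor that heard $u_j$ adopts it. We write $x_n(i)$ for the estimate of sensor $n$ at the end of slot $i$.

### B. The centralized estimator

The best linear unbiased estimator based on all observations up to slot $i$ is

$$
\hat\theta(i)=(iG)^{-1}\sum_n\sum_{l\le i}H_n^\top Q_n^{-1}z_n(l).
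$$

Its risk is $\mathbb E\|\hat\theta(i)-\theta^*\|_G^2=M/i$. For Gaussian noise this is the Cramér–Rao bound.

## III. Some Intermediate Results

We first rescale time. A *round* is a group of $b$ slots, and a link is active in a round if it is active in one of those slots.

**Lemma 2.** There are an integer $b$ and a power of two $h\le4N$, with $bh\le8T$, such that a rumor moving one hop per round goes from any $u$ to any $v$ within $h$ rounds with probability at least $1/2$.

*Proof.* Only links from informed to uninformed sensors matter, and these involve each pair at most once per slot. So $d(u,v)$ has the law of the shortest-path distance for independent geometric lengths $\xi_{u'v'}$ with parameters $p_{u'v'}$.

If $T\le N$, take $b=1$ and $h\in[T,2T)$. Otherwise take $b=\lceil T/N\rceil$ and $h\in[2N,4N)$. The lengths in rounds are $\lceil\xi/b\rceil$. A shortest path has fewer than $N$ links, so the distance in rounds is at most $d(u,v)/b+N$. ∎

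In the discussion of floods, time is counted in rounds and all directed links are treated as independent. Section V reproduces this situation on the real network.

A *flood* is specified by step lengths $\ell_1,\dots,\ell_s$, retention probabilities $a_t(v)$, and a possibly empty set of silent sensors. If it is started at $(x,t_0)$, then $x$ is the only *holder* after step $t_0$. Each later step $t$ proceeds as follows.

- The holders that are not silent transmit for $\ell_t$ rounds.
- A sensor is *offered* the packet if it is a holder or hears one.
- A sensor $v$ that is offered the packet is a holder after the step with probability $a_t(v)$, independently of everything else.

A sensor is *visited* if it is ever a holder. A flood is *in* $U$ if $a_t(v)=0$ for $v\notin U$. The *plain flood in $U$ of length $\ell$* has $h$ steps of length $\ell$ and retention $1$ in $U$.

Given weights $y_v\ge0$, let $Y$ be the total weight of the visited sensors, and put

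$$
g(x,t_0)=\mathbb E\,[1-e^{-Y}].
$$

A flood is reachability in a layered graph with independent arcs. Each step contributes a link layer and a retention layer. We use two consequences.

**(F1)** Increasing step lengths or retention probabilities increases the visited set stochastically.

**(F2)** If the arc probabilities in one layer are multiplied by factors in $[\alpha,1]$, the new value of $g$ is at least $\alpha g$.

For (F2), mark each sensor $v$ independently with probability $1-e^{-y_v}$. Then $g$ is the probability of an open path to a marked holder, and such a path uses at most one arc of the layer.

**Lemma 3.** Let $\mathsf F$ and $\mathsf F^+$ be floods with the same number of steps and the same silent sensors, such that

$$
\ell_t\le(1-m)\ell_t^+,\qquad a_t^+(v)=\min\{1,\,a_t(v)/(1-m)\}.
$$

Fix a start. Suppose that $g_{\mathsf F^+}(v,t)\le m$ whenever $v$ can be a holder after step $t$, the start included. Then under $\mathsf F$,

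$$
\mathbb Ee^Y\le\frac1{1-m},\qquad\text{and hence}\qquad \mathbb EY\le2m,\quad\mathbb EY^2\le4m. \tag{2}
$$

*Proof.* The probabilities $p,p^+$ of an arc in the two floods satisfy

$$
p\le\frac{(1-m)p^+}{1-mp^+}. \tag{3}
$$

This is clear if $p^+=1$ or $p\le(1-m)p^+$. For a link arc put $\alpha=1-p^+$. Then $1-p\ge\alpha^{1-m}\ge\alpha/(1-m+m\alpha)$ by the inequality of arithmetic and geometric means, and this is (3).

Explore the layered graph one arc at a time. A state consists of the set $S$ of vertices reached and the set of arcs examined. Let $\Phi$ be the conditional expectation of $e^Y$ under $\mathsf F$, and $\Psi$ that of $e^{-Y}$ under $\mathsf F^+$. We prove $\Phi\Psi\le1$ by induction on the number of unexamined arcs.

If no unexamined arc of positive probability leaves $S$, then $\Phi\Psi=1$. Otherwise examine such an arc, with head $z$. Use subscripts $1$ and $0$ for the states in which it is open and closed. Opening it increases $Y$ by at most the weight reachable from $z$. Harris's inequality [17] states that decreasing functions of independent variables are positively correlated. With the hypothesis on $g_{\mathsf F^+}$, it gives

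$$
(1-m)\Psi_0\le\Psi_1\le\Psi_0 .
$$

Since $\Psi=p^+\Psi_1+(1-p^+)\Psi_0$, inequality (3) yields $p\le\tilde p:=p^+\Psi_1/\Psi$. Therefore

$$
\Phi\le\frac p{\Psi_1}+\frac{1-p}{\Psi_0}\le\frac{\tilde p}{\Psi_1}+\frac{1-\tilde p}{\Psi_0}=\frac1\Psi .
$$

In the initial state $\Psi\ge1-m$. The moment bounds follow from $1/(1-m)\le1+2m$. ∎

Now fix weights $y\in[0,\rho]^V$ with $y_r=\rho$.

**Definition 4.** A sensor $v$ is *heavy* if $y_v=\rho$. A sensor $x$ is *good* if it is heavy, or if some flood started at $x$ visits no heavy sensor, lasts at most $2Dh(\Lambda+1)$ rounds, and satisfies (2) together with $\mathbb EY\ge\rho/2$. Let $U$ be the set of sensors that are not good.

We fix one such flood for each good sensor. For a heavy sensor we take the flood with no steps, which satisfies the same moment bounds.

The next lemma is the central step. Stopping a flood at a fixed time does not suffice to make it good, because its mean size may be dominated by rare explosions. We therefore optimize over a family of floods that is closed under truncation and leaves room for a small increase in speed.

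**Lemma 5.** The plain flood in $U$ of length $2D$ has $g<\rho$ from every start in $U$.

*Proof.* For $1\le s\le h$, a *plan with $s$ steps* is a flood in $U$ of the following form.

- Steps $1,\dots,s-1$ are split into consecutive blocks whose sizes are the terms of the binary expansion of $s-1$, largest first.
- Each block has a level $j\in\{0,\dots,D\}$. In a block of size $2^a$ and level $j$, every step has length $(h/2^a)(D+j)$. The retention is $\kappa^j$ in the last step of the block and $1$ in the others.
- Step $s$ has length $2Dh$ and retention $\beta\in[0,1]$.

There are at most $\Lambda$ blocks, so a plan lasts at most $2Dh(\Lambda+1)$ rounds. Its *height* is the maximum of $g$ over all starts in $U$.

*Truncation.* Let $1\le s'<s$. The first $s'$ steps of a plan are dominated, in the sense of (F1), by a plan with $s'$ steps and $\beta=1$. To obtain it, keep the blocks contained in $\{1,\dots,s'-1\}$ and give level $0$ to the remaining new blocks. Each of these lies inside an old block of at least twice its size, so its steps are at least as long as the old ones.

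*An extremal plan.* Suppose the lemma is false. The plan with $h$ steps, all levels $0$ and $\beta=1$ dominates the plain flood, so its height is at least $\rho$. Let $s$ be the least number of steps of a plan of height at least $\rho$.

For this $s$, the maximum height over all choices of levels is continuous in $\beta$ and is at least $\rho$ at $\beta=1$. At $\beta=0$ it is less than $\rho$, by truncation, the minimality of $s$, and the fact that $y_v<\rho$ on $U$. Choose $\beta$ so that the maximum equals $\rho$. Choose a plan and a start $(x,t_0)$ attaining it. Blocks ending at or before $t_0$ do not affect this flood, so we set their levels to $0$.

If some block has level $D$, let $s'$ be the last step of the first such block. The probability that any holder remains after step $s'$ is at most $N\kappa^D\le\rho/2$. So the first $s'$ steps already give $g(x,t_0)\ge\rho/2$. In this case replace the plan by the dominating plan with $s'$ steps.

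In either case we have a plan $\mathsf F$ with three properties:

- all its levels are below $D$;
- $g_{\mathsf F}(x,t_0)\ge\rho/2$;
- every plan with the same number of steps and the same $\beta$ has height at most $\rho$.

*Comparison.* Let $\mathsf F'$ be the plan obtained from $\mathsf F$ by raising every level by one. Let $\mathsf F^+$ have the step lengths of $\mathsf F'$, except that its last step is doubled, and the retentions that Lemma 3 prescribes for $\mathsf F$. The length condition of that lemma holds because $(D+j)/(D+j+1)\le1-m$ for $j<D$.

One passes from $\mathsf F^+$ to $\mathsf F'$ by thinning at most $\Lambda$ retention layers by factors at least $\kappa(1-m)$, the last link layer by factors at least $1/2$, and the last retention layer by factors at least $1-m$. The product of these factors is at least $1/8$. By (F2),

$$
g_{\mathsf F^+}\le8g_{\mathsf F'}\le8\rho=m
$$

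from every start in $U$. Lemma 3 gives (2) for $\mathsf F$, and $\mathbb EY\ge g_{\mathsf F}(x,t_0)\ge\rho/2$. So $x$ is good, which contradicts $x\in U$. ∎

Next we show that every sensor can reach a controlled number of good sensors.

**Lemma 6.** For every $u$ there are a number $\eta\in(0,m]$ and a flood from $u$, lasting at most $2Dh$ rounds and with all good sensors silent, such that

$$
\mathbb E[\eta\Gamma]\ge\frac m{6\Lambda},\qquad \mathbb Ee^{\eta\Gamma/2}\le\frac1{1-m},\qquad \mathbb EY_U\le2m .
$$

Here $\Gamma$ is the number of good sensors visited, and $Y_U$ is the $y$-weight of the visited part of $U$.

*Proof.* If $u$ is good, take no steps and $\eta=m$. Suppose $u\in U$.

We define sets $\mathcal A_j\subseteq U\times\{0,\dots,h\}$ downwards, starting from $\mathcal A_\Lambda=U\times\{0,\dots,h\}$. The flood $\mathsf F_j$ has $h$ steps of length $D+j$. Good sensors are silent and have retention $1$. A sensor $v\in U$ has retention $1$ in step $t$ if $(v,t)\in\mathcal A_j$, and $0$ otherwise. Put $\eta_j=m2^{-j}$, let $g_j=\mathbb E[1-e^{-\eta_j\Gamma}]$ under $\mathsf F_j$, and set

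$$
\mathcal X_j=\{z\in\mathcal A_j:g_j(z)\ge m\},\qquad \mathcal A_{j-1}=\mathcal A_j\setminus\mathcal X_j .
$$

Since $N\eta_\Lambda<m$, the set $\mathcal X_\Lambda$ is empty.

The root is good. By Lemma 2, with probability at least $1/2$ there is a path from $(u,0)$ through $U$ to a good sensor, using at most $h$ steps of length one. If the path meets some $\mathcal X_j$, then for the largest such $j$ it stays in $\mathcal A_j$. Otherwise it stays in $\mathcal A_0$. So one of the following $\Lambda+1$ events has probability at least $1/(2\Lambda+2)$:

- $\mathsf F_j$, started at $(u,0)\in\mathcal A_j$, reaches $\mathcal X_j$, for a given $0\le j<\Lambda$;
- $\mathsf F_0$, started at $(u,0)\in\mathcal A_0$, reaches a good sensor.

Use the corresponding flood $\mathsf F_j$ and $\eta=\eta_j$. In the first case, the Markov property at the first visit to $\mathcal X_j$ gives $g_j(u,0)\ge m/(2\Lambda+2)$. In the second case, $g_0(u,0)\ge(1-e^{-m})/(2\Lambda+2)$. In both cases $\mathbb E[\eta\Gamma]\ge m/(6\Lambda)$.

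For the exponential moment, apply Lemma 3 with weight $\eta_{j+1}=\eta/2$ on good sensors and $0$ elsewhere. Let $\mathsf F^+$ be $\mathsf F_j$ with step length $D+j+1$. From $z\in\mathcal A_j$ it has $g\le g_{j+1}(z)<m$. From a good sensor it has $g\le\eta_{j+1}<m$.

Finally, inside $U$ the flood $\mathsf F_j$ is dominated by the plain flood of length $2D-1=(1-m)2D$. Lemmas 3 and 5 give $\mathbb EY_U\le2m$. ∎

The last lemma of this section serves the lower bound. It says that a short transcript responds almost additively to changes in the inputs of several parties.

**Lemma 7.** Let $\sigma_{u,j}$ be independent finite random variables, where $u$ ranges over a finite set and $1\le j\le k$. Let $\Pi$ be a function of them such that each event $\{\Pi=\pi\}$ is a product set in the $k$ vectors $\sigma_j=(\sigma_{u,j})_u$. Let $f$ be a function of $\Pi$ with $|f|\le L$. Then there are numbers $\Delta_u$ with $\sum_u\Delta_u\le24L\sqrt k\,\mathrm H(\Pi)$, where $\mathrm H$ is entropy, such that

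$$
\Big|\,\mathbb E\Big[f\prod_j\phi_j\Big]-\mathbb Ef-\sum_j\mathbb E[f(\phi_j-1)]\,\Big|\le\Delta_u
$$

for every $u$ and all functions $\phi_j(\sigma_{u,j})\in[0,2]$ of mean one.

*Proof.* The vectors $\sigma_j$ remain independent given $\Pi$. Put $\delta_j=\mathbb E[\phi_j\mid\Pi]-1$. The expression to be bounded is $|\mathbb E[fR]|$, where

$$
R=\prod_j(1+\delta_j)-1-\sum_j\delta_j,\qquad \mathbb ER=0 .
$$

If all $\delta_j\ge-1/2$, then $\ln(1+\delta_j)\ge\delta_j-\delta_j^2$, so $R\ge-\sum_j\delta_j^2$. Otherwise $\sum_j\delta_j^2\ge1/4$, and

$$
R\ge-1-\sum_j\delta_j\ge-(4+2\sqrt k)\sum_j\delta_j^2 .
$$

Since $R$ has mean zero, $\mathbb E|R|\le12\sqrt k\sum_j\mathbb E\delta_j^2$. Pinsker's inequality bounds $\mathbb E\delta_j^2$ by twice the mutual information $\mathrm I(\Pi;\sigma_{u,j})$. Take $\Delta_u=24L\sqrt k\sum_j\mathrm I(\Pi;\sigma_{u,j})$. By independence, $\sum_{u,j}\mathrm I(\Pi;\sigma_{u,j})\le\mathrm H(\Pi)$. ∎

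## IV. Main Results

**Theorem 8 (Aggregation).** Assume (A.3) and (A.4). There is a protocol with short packets, lasting $\tau_0=O(T\log^{17}N)$ slots, that takes inputs $w_n\in\mathbb R^M$ at the sensors and delivers $\sum_nc_nw_n$ to the root. The weights do not depend on the inputs, and

$$
c_n\ge0,\qquad\mathbb Ec_n=1,\qquad\mathbb Ec_n^2\le4 .
$$

Each sensor stores $O(\log^6N)$ vectors. For uncorrelated zero-mean inputs, repeating the protocol for $t\ge\tau_0$ slots estimates $\sum_nw_n$ with mean square error at most

$$
\frac{6\tau_0}t\sum_n\mathbb E\|w_n\|^2. \tag{4}
$$

Besides the vectors, a sensor keeps design tables, private coin tosses, and a flag for each packet label. None of these depends on the data or on $M$.

**Theorem 9 (Optimal delay).** Fix any network satisfying (A.3) and (A.4).

(1) Under (A.1) and (A.2), the estimator of Section II can be run with short packets. There is $\tau=O\big(T\log^{17}N\,\log^2(I/T)\big)$ such that, for every $\theta^*$, every sensor $n$ and all $\tau\le i\le I$,

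$$
\mathbb E\|x_n(i)-\theta^*\|_G^2\le\frac Mi\Big(1+\frac\tau i\Big)+\frac{\tau^2}{i^2}\,\|x(0)-\theta^*\|_G^2. \tag{5}
$$

(2) There are a Gaussian observation model and a sensor $n$ with the following property. If $\theta^*\sim\mathcal N\big(x(0),(16/T)G^{-1}\big)$, then every estimator, with packets of any size, satisfies

$$
\mathbb E\|x_n(i)-\theta^*\|_G^2\ge\frac Mi\Big(1+\frac T{16\,i}\Big)\qquad\text{for all } i\ge T. \tag{6}
$$

If $p_{uv}=p_{vu}$ for all $u,v$, the model can be taken to have identical sensors.

Averaged over the prior in part (2), the bound (5) becomes $(M/i)\big(1+(\tau+16\tau^2/T)/i\big)$. The two bounds thus have the same form. On each individual network, the delay relative to the centralized estimator is $T$ up to logarithmic factors, in the worst case over observation models. In particular, the time needed to come within a factor $1+\epsilon$ of the centralized risk is $T/\epsilon$, up to factors polylogarithmic in $N$ and $1/\epsilon$.

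The next result shows that random weights cannot be replaced by exact summation.

**Theorem 10 (Limits of summation).** Let the inputs $w_n$ be independent uniform signs, and let packets have $B$ bits.

(1) There is a network satisfying (A.3), with $T\le3$, on which the root's output $f$ after $t$ slots of any protocol satisfies

$$
\mathbb E\Big(f-\sum_nw_n\Big)^2\ge\frac{cN}t\qquad\text{for }1\le t\le c\,(N/B^2)^{1/7}.
$$

(2) Suppose that links leaving the same sensor in the same slot may be dependent. Then there is a network, i.i.d. in time and with $T\le3$, on which this error is at least $N/2$ for $1\le t\le c\,(N/B^2)^{1/16}$.

These bounds cover nonlinear and randomized protocols. For signs and $t\le N$, the bound (4) is attained up to a constant with $B=O(\log N)$, as shown in Section VI-A. So part (1) is tight up to logarithmic factors.

Part (1) also shows that computing the exact sum, with success probability $2/3$ on every input, takes $\Omega\big((N/B^2)^{1/7}/\log N\big)$ slots. Otherwise $O(\log N)$ repetitions and a majority vote would violate the bound. On the same network, Theorem 9 gives nearly efficient estimates after polylogarithmically many slots. Part (2) shows that Theorem 8 fails without independence of the links.

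## V. Aggregation: Construction and Properties

The protocol works in stages. In each stage, the sensors that carry vectors pass them on to a random set of at most half the expected size. The weights $y$ act as congestion prices. A vector spreads only until it has covered a small total price, and sensors with high prices are the likeliest to become the next carriers.

Given $y\in[0,\rho]^V$ with $y_r=\rho$, a *delivery* from $u$ has two phases.

1. Run the flood of Lemma 6. Each good sensor visited *accepts* with probability $\eta$. Let $Z$ be the number that accept.
2. Each accepting sensor starts an independent copy of its flood from Definition 4.

Let $n_v$ be the number of second-phase floods that visit $v$. Let $n_v'$ be the indicator that $v$ lies in $U$ and is visited in the first phase. Then $n_v\le Z$. Put $\mu=\mathbb E\sum_vy_vn_v$.

**Lemma 11.** Every delivery satisfies $\mathbb EZ\le4m$, $\mathbb Ee^{Z/3}\le2$, and

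$$
\mu\ge\frac{m^2}{96\Lambda},\qquad \mathbb E\sum_vy_v(n_v+n'_v)\le3m,
$$

$$
\mathbb E\Big(\sum_vy_vn_v\Big)^2\le80m^2,\qquad \mathbb E\sum_vy_vn_v^2\le40m^2 .
$$

*Proof.* Given $\Gamma$, the variable $Z$ is binomial with parameters $\Gamma$ and $\eta$. Lemma 6 gives $m/(6\Lambda)\le\mathbb EZ\le4m$ and $\mathbb EZ^2\le20m$. It also gives $\mathbb Ee^{Z/3}\le\mathbb Ee^{\eta\Gamma/2}\le2$.

Given the first phase, $\sum_vy_vn_v$ is a sum of $Z$ terms. Each has mean in $[m/16,2m]$ and second moment at most $4m$. The remaining bounds follow, using $\mathbb EY_U\le2m$, the Cauchy–Schwarz inequality, and $n_v^2\le Zn_v$. ∎

Suppose that each $u\ne r$ makes a delivery with probability $\pi_u$. Define the *load* of $v$ by

$$
\lambda_v(y)=\sum_{u\ne r}\pi_u\,\mathbb E_u[n_v+n_v']
$$

if $v$ is not heavy, where $\mathbb E_u$ refers to the delivery from $u$. A heavy sensor never forwards anything, and its load is $0$. Put

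$$
K=\big\lceil240\Lambda(96\Lambda/m)^2\big\rceil=O(\Lambda^7),\qquad\bar\lambda=36m\Lambda K=O(\Lambda^6).
$$

**Lemma 12.** Let $k=\sum_{u\ne r}\pi_u$. There are $J=O(N\Lambda)$ weight vectors $y^1,\dots,y^J\in[0,\rho]^V$, each with the root heavy, such that:

(1) $J^{-1}\sum_\nu\lambda_v(y^\nu)\le6\bar\lambda$ for every $v$;

(2) the numbers $\pi_v'=\min\{1,K\max_\nu y_v^\nu\}$ satisfy $\sum_{v\ne r}\pi'_v\le k/2$, and this sum is $0$ if $k\le1$.

*Proof.* Every load is at most $2k$. If $k\le1$, take the single vector supported on the root.

Otherwise put $\sigma=k/(12\Lambda K)$, $\delta=1/(2N+\bar\lambda)$ and $J=\lceil\Lambda/(\delta\bar\lambda)\rceil$. For $v\ne r$, start from $\omega_v^1=1$ and define

$$
y_v^\nu=\min\Big\{\rho,\frac{\sigma\omega_v^\nu}{|\omega^\nu|}\Big\},\qquad\omega_v^{\nu+1}=\omega_v^\nu\big(1+\delta\lambda_v(y^\nu)\big),
$$

where $|\omega|=\sum_{v\ne r}\omega_v$. Heavy sensors have no load, so Lemma 11 gives

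$$
\sum_{v\ne r}\frac{\omega_v^\nu}{|\omega^\nu|}\lambda_v(y^\nu)=\frac1\sigma\sum_vy_v^\nu\lambda_v(y^\nu)\le\frac{3mk}\sigma=\bar\lambda .
$$

Hence $|\omega^{J+1}|\le e^{\Lambda+1}|\omega^1|$. Since $\ln(1+x)\ge x/2$ on $[0,1]$,

$$
\frac\delta2\sum_\nu\lambda_v(y^\nu)\le\ln\omega_v^{J+1}\le3\Lambda ,
$$

which proves (1).

Group the indices $\nu$ by the value of $\lfloor\ln(|\omega^\nu|/|\omega^1|)\rfloor$. There are at most $\Lambda+2$ groups. Each $\omega_v^\nu$ is nondecreasing in $\nu$, so within a group $\omega_v^\nu/|\omega^\nu|$ is at most $e$ times its value at the last index of the group. Therefore

$$
\sum_{v\ne r}\max_\nu y_v^\nu\le e(\Lambda+2)\sigma\le6\Lambda\sigma ,
$$

which proves (2). ∎

**One stage.** At the start of a stage, each $u\ne r$ is a *carrier* independently with probability $\pi_u$, and each carrier has a vector. The root has a running total. Take $y^\nu$ and $\pi'$ from Lemma 12.

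- Each $v\ne r$ becomes a *collector* with probability $\pi_v'$, using a fresh coin, and starts a total at zero. The root is always a collector, in agreement with $\pi'_r=1$.
- There are $K$ *runs*. In each run, each carrier $u$ picks $\nu$ uniformly and delivers its vector $w$ using the weights $y^\nu$.
- For each second-phase flood of this delivery that visits it, a collector $v$ adds
$$
\frac{y_v^\nu}{K\,\pi_v'\,\mu(u,\nu)}\;w
$$
to its total. Here $\mu(u,\nu)$ is the value of $\mu$ for this delivery.

The collectors other than the root, with their totals, are the carriers of the next stage. In the first stage $\pi\equiv1$, and each sensor starts with its input. By Lemma 12(2), only the root remains after at most $\Lambda$ stages.

In the *ideal process*, all floods use independent link variables.

**Lemma 13.** The ideal process outputs $\sum_nc_n^\circ w_n$, where $c_n^\circ\ge0$, $\mathbb Ec_n^\circ=1$ and $\mathbb E(c_n^\circ)^2\le2$.

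*Proof.* Fix a stage and a carrier $u$. For one run put $L_v=y_v^\nu n_v/\mu(u,\nu)$, and let $\bar L_v$ be the average over the $K$ runs. The collectors together receive the vector of $u$ multiplied by

$$
W_u=\sum_{v:\,\pi'_v>0}\frac{\mathbf 1\{v\text{ is a collector}\}}{\pi_v'}\,\bar L_v .
$$

The collectors are chosen independently of the floods, so $\mathbb EW_u=1$. If $\pi_v'<1$, then $\pi_v'\ge Ky_v^\nu$ for all $\nu$. Using $\mathbb E\bar L_v^2\le\mathbb EL_v^2$ and Lemma 11,

$$
\operatorname{Var}W_u=\operatorname{Var}\sum_v\bar L_v+\sum_{v:\,\pi'_v>0}\Big(\frac1{\pi_v'}-1\Big)\mathbb E\bar L_v^2\le\frac{80m^2+40m^2}{K}\Big(\frac{96\Lambda}{m^2}\Big)^2\le\frac1{2\Lambda}.
$$

Consider the total coefficient of $w_n$ in the vectors of the carriers and the root. A stage multiplies it by a convex combination of the $W_u$ and the constant $1$, with coefficients determined by the past. So its mean stays $1$, and its second moment grows by a factor at most $1+1/(2\Lambda)$. After $\Lambda$ stages the second moment is at most $e^{1/2}<2$. ∎

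**Lemma 14.** There is a protocol on the real network with short packets, $O(T\Lambda^{17})$ slots and $O(\Lambda^6)$ stored vectors per sensor, whose output is $\sum_n\tilde c_nw_n$. It can be coupled with the ideal process so that $0\le\tilde c_n\le c_n^\circ$ always, and $\tilde c=c^\circ$ with probability at least $31/32$.

*Proof. Registers.* Give each sensor $P$ registers. A flood is labelled by its carrier, the index $\nu$, its phase and its starting sensor. This takes $O(\log N)$ bits and determines the flood's rules. A sensor assigns a register to a flood when it is first visited, and keeps it until the run ends. If no register is free, it ignores the flood.

Heavy sensors need no register, and neither do good sensors that do not accept in the first phase. An accepting sensor that is not heavy uses the register of the flood it is about to start. Coins are drawn in advance for each label and step. A flag prevents a flood from being added to a total twice. Each phase is allotted its maximum duration.

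*Time sharing.* A frame has $2P$ slots, and each round is simulated by $b$ frames. Register $j$ is broadcast in slots $2j-1$ and $2j$ of the frame whenever its flood calls for transmission. A receiver uses only the first of these slots if the sender's index is smaller than its own, and only the second otherwise.

In any slot, each unordered pair therefore contributes at most one link variable, to at most one flood. Which flood it serves is determined by the past. For transmissions that do not really take place, supply fresh independent link variables. The resulting variables are independent with the correct laws, so they define a copy of the ideal process.

By induction over time, every real holder is an ideal holder. All coefficients are nonnegative, so $\tilde c_n\le c_n^\circ$. Equality holds if the ideal demand for registers never exceeds $P$.

*Overflow.* In one run, the ideal demand at $v$ is a sum of independent terms, one for each potential carrier. Its mean is at most $6\bar\lambda$, and each term is at most $Z+1$ for the corresponding delivery. There are at most $NK\Lambda=2^{O(\Lambda)}$ pairs of a sensor and a run.

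Since $\mathbb Ee^{Z/3}\le2$, all deliveries have $Z+1\le C\Lambda$, except with probability $1/64$. Truncate the terms at $C\Lambda$. By the Chernoff bound, their sum exceeds $P\ge36\bar\lambda$ with probability at most $2^{-P/(C\Lambda)}$. Thus some $P=O(\Lambda^6)$ makes the total probability of overflow at most $1/32$.

*Duration.* There are at most $\Lambda K$ runs, each of $O(Dh\Lambda)$ rounds, and a round takes $2Pb$ slots. The total is $O(bh\Lambda^{17})=O(T\Lambda^{17})$. ∎

## VI. Proofs of Main Results

### A. Proof of Theorem 8

By Lemmas 13 and 14 and the Cauchy–Schwarz inequality,

$$
\mathbb E\tilde c_n\ge1-\sqrt{2/32}=3/4 .
$$

Let sensor $n$ divide its input by the constant $\mathbb E\tilde c_n$. The resulting weight has mean one and second moment at most $32/9<4$. Averaging $\lfloor t/\tau_0\rfloor$ independent executions gives weights of variance at most $6\tau_0/t$, which proves (4). ∎

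For inputs $\pm1$, carry the positive and negative parts separately. The nonzero transmitted numbers lie between $2^{-O(\Lambda^2)}$ and $2^{O(\Lambda^2)}$. With $O(\log N)$ bits they can be rounded, once per stage, with relative error $2^{-10\Lambda}$. This changes the output by $O(\Lambda2^{-10\Lambda})\sum_nc_n$. So (4) holds up to a constant factor for $t\le N$.

### B. Proof of Theorem 9

*Queries.* The root spreads its estimate as a rumor for $T$ slots. A sensor that hears it divides $w_n$ by its probability of hearing, which is at least $1/2$. The other sensors use the input zero. We then run the protocol of Theorem 8. The overall weights have mean one and second moment at most $8$. Averaging $7\cdot128$ independent repetitions gives (1). Hence $\tau_1=O(T\Lambda^{17}\Lambda')$.

*The error of one query.* Put

$$
A_n=G^{-1/2}H_n^\top Q_n^{-1}H_nG^{-1/2},\qquad e_j=G^{1/2}(u_j-\theta^*),\qquad E_j=\mathbb E\|e_j\|^2 .
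$$

Since $A_n\succeq0$ and $\sum_nA_n$ is the identity, the Cauchy–Schwarz inequality gives, for any scalars $\delta_n$ and any vector $e$,

$$
\Big\|\sum_n\delta_nA_ne\Big\|^2\le\sum_n\delta_n^2\,e^\top A_ne. \tag{7}
$$

Consider a query in cycle $l$ about a batch $\mathcal B$ of scale $a$. Its error as an estimate of $s(\mathcal B)$, multiplied by $G^{-1/2}$, is

$$
\sum_n(c_n-1)(\xi_n-2^a\tau_1A_ne_l),\qquad \xi_n=G^{-1/2}H_n^\top Q_n^{-1}\sum_{i\in\mathcal B}\zeta_n(i).
$$

The $\xi_n$ are uncorrelated, with covariances $2^a\tau_1A_n$. By (1) and (7), the error has second moment at most

$$
\tfrac1{64}\big(2^a\tau_1M+4^a\tau_1^2E_l\big).
$$

It has mean zero given all observations and all earlier queries. So the query errors are orthogonal to one another and to the error of the centralized estimator.

*The recursion.* The estimate $u_{j+1}$ equals $\hat\theta(j\tau_1)$ plus query errors. It uses $n_j\le\min\{j,2\Lambda'\}$ batches, whose sizes add up to $j$ periods.

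Suppose one of these batches has scale $a$ and ends with period $l_0$. Then $l_0\ge t_{a+1}+2^a>j-3\cdot2^a$ and $l_0\ge2^a$, so $l_0>j/4$. All its queries were therefore made in cycles between $j/4$ and $j$. It follows that

$$
E_{j+1}\le\frac M{j\tau_1}+\frac1{64}\Big(\frac{n_jM}{j^2\tau_1}+\frac1j\max_{j/4\le l\le j}E_l\Big). \tag{8}
$$

We claim that $E_j\le4M/(j\tau_1)+E_1/j^2$. This holds for $j=1$. If it holds up to $j$, then (8) gives

$$
E_{j+1}\le\frac M{j\tau_1}\Big(1+\frac{n_j+16}{64j}\Big)+\frac{E_1}{4j^3},
$$

which implies the claim for $j+1$. The last inequality also yields

$$
E_j\le\frac M{j\tau_1}\Big(1+\frac{C\Lambda'}j\Big)+\frac{E_1}{j^2}. \tag{9}
$$

*The other sensors.* At time $i\ge2\tau_1$, exactly $j_0=\lfloor i/\tau_1\rfloor-1$ cycles are complete. We have $x_n(i)=u_{j^*}$, where $j^*$ is the last of these cycles in which $n$ heard the root, or $1$ if there is none.

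The event $\{j^*=j\}$ has probability at most $2^{j-j_0}$. It depends only on cycles $j$ and later, so it is independent of $u_j$. The probability bound gives

$$
\mathbb E[1/j^*]\le1/j_0+C/j_0^2,\qquad \mathbb E[1/(j^*)^2]\le C/j_0^2 .
$$

Averaging (9) proves (5) with $\tau=C\Lambda'\tau_1$.

*The lower bound.* Reveal to sensor $n$ all link states, all coins, and every observation that could have reached it along active links. Its estimate is a function of this information. The expected number of observations of a sensor $w$ that are missing at time $i$ is

$$
\sum_{l=0}^{i-1}\mathbb P(d(w,n)>l)=\mathbb E\min\{d(w,n),i\}.
$$

By the definition of $T$, some pair has $\mathbb P(d(u,v)\ge T)>1/2$. Let only $u$ observe $\theta^*$, in standard Gaussian noise, and take $n=v$. For $i\ge T$, at least $T/2$ observations are missing on average.

For symmetric probabilities, let every sensor observe $\theta^*$ in standard Gaussian noise. The shortest-path representation in Lemma 2 and the triangle inequality give

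$$
\mathbb P(d(w,u)\ge T/2)+\mathbb P(d(w,v)\ge T/2)>1/2\qquad\text{for every }w .
$$

So for one of $n=u$ and $n=v$, at least $T/8$ observations per sensor are missing on average.

In both models the posterior precision is $(T/16+X)G$, where $X$ depends only on the links and $\mathbb EX\le i-T/8$. By Jensen's inequality the risk is at least $M/(i-T/16)$, which implies (6). ∎

### C. Proof of Theorem 10

The network consists of the root, $k$ *hubs* and $N_0=N-k-1$ *sources*. Each link from a source to a hub has probability $1/k$. The links from the hubs to the root, and from the root to everyone, are always active. There are no other links. Since $1-(1-1/k)^k\ge1/2$, we have $T\le3$.

Fix all coins and the inputs of the root and the hubs. It suffices to bound the error in estimating the sum $S$ of the source inputs. Clip the output $f$ to $[-L,L]$, where $L=k\sqrt{N_0}$. This increases the mean square error by at most

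$$
\mathbb E[S^2;\,|S|>L]\le3N_0/k^2. \tag{10}
$$

Let $\Pi$ be the list of all hub packets in the $t$ slots. Then $f$ is a function of $\Pi$, and $\mathrm H(\Pi)\le kBt$. Let $\sigma_{u,j}$ record the states of the link from source $u$ to hub $j$.

Given the inputs, a value of $\Pi$ determines the packets of the root, and hence those of the sources. Whether hub $j$ then sends the packets listed for it depends only on $(\sigma_{u,j})_u$. So Lemma 7 applies conditionally on the inputs, with

$$
\sum_u\Delta_u\le\Delta:=24Lk^{3/2}Bt .
$$

**Part (1).** Take $k=\lfloor c_1(N/B^2)^{1/7}\rfloor$. Choosing $c_1$ small, and then the constant $c$ of the theorem smaller, we may assume $k\ge96$, $t\le k/2$, $N_0\ge N/2$ and $\Delta\le N_0/4$.

Let $\phi_{u,j}$ be the indicator that hub $j$ never hears $u$, divided by its probability. That probability is at least $1-t/k\ge1/2$. So $\phi_{u,j}\le2$ and $\operatorname{Var}\phi_{u,j}\le2t/k$.

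If no hub hears $u$, the output does not depend on $w_u$. Hence $\mathbb E[w_uf\prod_j\phi_{u,j}]=0$. Lemma 7, summed over $u$, gives

$$
\mathbb E[fS]\le\mathbb E[fW]+\Delta,\qquad W=\sum_uw_u\sum_j(1-\phi_{u,j}). \tag{11}
$$

Here $\mathbb E[SW]=0$ and $\mathbb EW^2\le2N_0t$.

Let $\mathcal E=\mathbb E(f-S)^2$. If $\mathcal E\le N_0/4$, then $\mathbb E[fS]\ge N_0/2$, and (11) gives

$$
N_0/4\le\mathbb E[(f-S)W]\le\sqrt{2N_0t\,\mathcal E}.
$$

So in all cases $\mathcal E\ge N_0/(32t)$. Subtracting (10) leaves at least $N_0/(64t)$.

**Part (2).** Take $\gamma=\lfloor c_1(N/B^2)^{1/16}\rfloor$ and $k=2\gamma^2$. We may assume $t\le\gamma/400$, $N_0\ge0.9N$ and $3k\Delta\le N_0/8$.

Modify the network as follows. In each slot, each source independently has a *burst* with probability $1/\gamma$. In a burst its links are active independently with probability $\gamma/k$ instead of $1/k$. No sensor observes the bursts directly. We still have $T\le3$.

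We apply Lemma 7 conditionally on the inputs and the bursts. Fix $u$. Let $q_l$ be its conditional link probability in slot $l$, so that $\sum_lq_l\le1/2$. Put

$$
\xi_{l,j}=\frac{\mathbf 1\{\text{hub }j\text{ hears }u\text{ in slot }l\}-q_l}{1-q_l}.
$$

Then (11) holds with $\phi_{u,j}=\prod_l(1-\xi_{l,j})$. Write

$$
1-\phi_{u,j}=\sum_l\xi_{l,j}+\chi_{u,j}.
$$

Given the bursts, the remainders $\chi_{u,j}$ are independent, with mean zero and variance at most $4(\sum_lq_l)^2$. Since $\mathbb E(k\sum_lq_l)^2\le4t^2+t\gamma\le5t\gamma$,

$$
\mathbb E\Big(\sum_j\chi_{u,j}\Big)^2\le10t/\gamma. \tag{12}
$$

Now fix a slot $l$, the inputs, and all burst indicators except the indicator $\beta_{u,l}$ of $u$ in slot $l$. Let $F_0,F_1,F_\gamma$ be the means of $f$ when $kq_l$ equals $0,1,\gamma$. In the last two cases, let $D_1,D_\gamma$ be the values of $\mathbb E[f\sum_j\xi_{l,j}]$, and let $\Delta^1_u,\Delta^\gamma_u$ be the values of $\Delta_u$.

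For $\alpha\in[0,1]$, the densities $1-\alpha\xi_{l,j}$ lie in $[0,2]$ and multiply $q_l$ by $1-\alpha$. Lemma 7 therefore gives

$$
|F_1-F_0-D_1|\le\Delta_u^1,\qquad|F_\gamma-F_0-D_\gamma|\le\Delta_u^\gamma,\qquad\big|F_\gamma-F_1-(1-\tfrac1\gamma)D_\gamma\big|\le\Delta_u^\gamma .
$$

Average over $\beta_{u,l}$, and put $c_\gamma=(2-1/\gamma)/(1-1/\gamma)^2\le6$. Up to these errors, both

$$
\mathbb E\Big[f\sum_j\xi_{l,j}\Big]\qquad\text{and}\qquad c_\gamma\,\mathbb E\big[f(\beta_{u,l}-1/\gamma)\big]
$$

equal $(2-1/\gamma)D_\gamma/\gamma$. Their difference is at most $\Delta_u^1+4\Delta_u^\gamma\le4\gamma\,\mathbb E\Delta_u$ in absolute value.

Substitute this into (11) for all $u$ and $l$. Since $1+4\gamma t\le3k$, we obtain

$$
\mathbb E[fS]\le\mathbb E[fW']+\frac{N_0}8,\qquad W'=\sum_uw_u\Big(c_\gamma\sum_l\big(\beta_{u,l}-\tfrac1\gamma\big)+\sum_j\chi_{u,j}\Big).
$$

By (12), $\mathbb EW'^2\le46N_0t/\gamma$. Therefore

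$$
\mathbb E(f-S)^2\ge\tfrac34N_0+\mathbb E[f^2-2fW']\ge\tfrac34N_0-\mathbb EW'^2\ge0.63N_0 .
$$

Subtracting (10) leaves at least $N/2$. ∎

## VII. Conclusions

With independent links, the delay that a gossip network imposes on linear estimation is its rumor spreading time, up to logarithmic factors. This holds with one-way links, no acknowledgments and one vector per packet. Exact averaging can be exponentially slower on the same network. Estimation escapes that cost because it needs only weights that are unbiased and have bounded variance.

The result identifies a fundamental limit, and the protocol is not yet a practical one. It is designed from the link probabilities, we have not bounded the cost of computing the design, and the logarithmic exponent is large. Reducing this exponent, and treating observation noise that is correlated across sensors, are natural next steps.
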